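\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Per}{Per}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\mathrm{L}}

\begin{document}

\title{Tilting complexes on blow-ups and flops}
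\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tilting bundle can be extended across a blow-up whose centre has a tilting
bundle. We show that on a smooth projective $n$-fold this remains true, up to a
twist, for tilting complexes whose fibres occupy at most $n+2$ consecutive
degrees, and in particular for all tilting sheaves. For the blow-up of a point
the bound is also necessary. We then show that an arbitrary sequence of
threefold flops costs only one extra degree. This produces tilting objects on
threefolds built from blow-ups and five rounds of flops, with no restriction on
the number, type or position of the flopped curves.
\end{abstract}

\maketitle

\section{Introduction}

An object $T$ of the derived category of a smooth projective complex variety
$Y$ is \emph{tilting} if it generates $\Db(Y)$ and $\Hom(T,T[a])=0$ for
$a\neq0$. Such an object identifies $\Db(Y)$ with the derived category of a
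finite-dimensional algebra. This paper concerns the behaviour of tilting objects
under birational modifications. Three earlier results set the scene.

The first is the theorem of Hille and Perling that every rational surface has a
tilting bundle \cite{HP}. In higher dimensions much less is known. Smooth
projective toric varieties have full exceptional collections \cite{Kaw06}, but
it is open whether they all have tilting objects.

The second is due to Bakhtary \cite[Theorem~1.1]{Bak}. If $f\colon X\to Y$ is
the blow-up of a smooth centre which has a tilting bundle, then the pullback of
any tilting bundle on $Y$ is a summand of a tilting bundle on $X$. This answers,
for vector bundles, a question of Novakovi\'c on whether tilting objects persist
under blow-ups, see \cite[\S1]{Bak}. Bakhtary also conjectures that every smooth
projective rational threefold with $b_3=0$ has a tilting bundle
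\cite[Conjecture~8.3]{Bak}.

The third is Bridgeland's theorem that threefold flops induce derived
equivalences \cite{Bri}. A flop therefore preserves the existence of a tilting
object. However, it usually turns a bundle into a complex, after which the
blow-up theorem no longer applies.

To combine the two operations we keep track of how far a complex is from being a
bundle. We say that $T$ has \emph{width at most $w$} along a subset if the
derived fibres of $T$ at its points have cohomology in a common range of $w+1$
consecutive degrees. A bundle has width $0$, and a sheaf on an $n$-fold has
width at most $n$. The following summarises Theorems~\ref{thm:blowup}
and~\ref{thm:necessary}.

\begin{theorem}\label{thm:intro-blowup}
Let $T$ be a tilting object on a smooth projective $n$-fold $Y$, and let
$f\colon X\to Y$ be the blow-up of a smooth connected centre $Z$ of codimension
at least two which has a tilting bundle.
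\begin{enumerate}
\item If $T$ has width at most $n+1$ along $Z$, then $f^*(T\otimes L)$ is a
summand of a tilting object on $X$, for some line bundle $L$.
\item If $Z$ is a point, then $f^*T$ is a summand of a tilting object on $X$ if
and only if $T$ has width at most $n+1$ at $Z$.
\end{enumerate}
\end{theorem}

The width can exceed $n+1$ already on a Hirzebruch surface
(Example~\ref{ex:hirzebruch}), so Bakhtary's theorem does not extend to all
tilting complexes.

Each flop in a long sequence could be expected to increase the width. We show in
Corollary~\ref{cor:width} that the equivalences can be chosen so that the whole
sequence increases it by at most one. Write $\sim_K$ for K-equivalence.

\begin{theorem}\label{thm:intro-threefolds}
Consider smooth projective threefolds
\[
X_0\sim_K Y_1\longleftarrow X_1\sim_K Y_2\longleftarrow X_2\sim_K
Y_3\longleftarrow X_3\sim_K Y_4\longleftarrow X_4\sim_K X,
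\]
where each arrow is a composition of any number of blow-ups of points and smooth
rational curves. If $X_0$ has a tilting bundle, then $X$ has a tilting object.
\end{theorem}

This falls short of the conjecture above, and of the toric case in dimension
three. The objects we construct are complexes, and the number of alternations
between flops and blow-ups is bounded. We explain the obstacle in
Section~\ref{sec:remarks}.

Section~\ref{sec:blowups} treats blow-ups. The gluing construction used there is
that of Liu, Vit\'oria and Yang \cite{LVY}. The idea of reading off the fibres
of the glued object from two triangles is Bakhtary's \cite[\S3]{Bak}. For
complexes one must also exclude negative extensions, and this is the source of
the bound $n+1$. Section~\ref{sec:flops} treats flops. It uses the description
of flops through the stability of one-dimensional sheaves with a B-field, which
is due to Toda \cite{Tod}.

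\section{Extending tilting complexes across a blow-up}\label{sec:blowups}

Varieties are smooth, connected and projective over $\mathbb{C}$, except for the
bases of flopping contractions. Functors are derived. We write
$\Hom^a(E,F)=\Hom(E,F[a])$, and $\D^{\leq b}$ refers to the standard
t-structure.

\subsection{Width}

\begin{definition}
An object $T\in\Db(Y)$ has \emph{amplitude in $[a,b]$} at a closed point $y$ if
its derived fibre at $y$ has cohomology only in degrees $a,\dots,b$. It has
\emph{width at most $w$} along $Z\subseteq Y$ if some shift of it has amplitude
in $[0,w]$ at every closed point of $Z$. When $Z=Y$ we omit it.
\end{definition}

Amplitude in $[a,b]$ at $y$ means that near $y$ the object $T$ is a complex of
free modules in degrees $a,\dots,b$. Equivalently, $\Hom^i(T,\cO_y)=0$ for
$i\notin[-b,-a]$.

\subsection{Gluing silting objects}

A generator $P$ of a thick subcategory $\cA\subseteq\Db(X)$ is \emph{silting} if
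$\Hom^{>0}(P,P)=0$. For any object $P$ let $\langle P\rangle^+$, respectively
$\langle P\rangle^-$, be the closure under extensions and summands of the $P[i]$
with $i\geq0$, respectively $i\leq0$. We use the following standard facts about
a silting object $P$ of $\cA$ \cite[\S2]{AI}. Every $N\in\cA$ fits in a triangle
\begin{equation}\label{eq:weight}
B[-1]\to N\to A\to B,\qquad A\in\langle P\rangle^+,\quad B\in\langle P\rangle^-,
\end{equation}
and moreover
\begin{equation}\label{eq:aisles}
\begin{aligned}
\langle P\rangle^+&=\{N\in\cA\mid\Hom^{>0}(P,N)=0\},\\
\langle P\rangle^-&=\{N\in\cA\mid\Hom^{>0}(N,P)=0\}.
\end{aligned}
\end{equation}

Let $\LL_\cA$ denote left mutation through an admissible subcategory $\cA$. The
next lemma is the construction of \cite{LVY}, in the form of
\cite[\S3.6]{Bak}. As we need it when $P$ is a complex, the proof is recalled in
the appendix.

\begin{lemma}\label{lem:gluing}
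Let $\cA,\cB\subseteq\Db(X)$ be admissible subcategories with
$\Hom(\cB,\cA)=0$, and with silting objects $P$ and $S$ respectively. Then
$\langle\cA,\cB\rangle$ has a silting object $P\oplus V$, and there are
triangles
\[
S\to V\to B,\qquad A\to V\to\LL_\cA S
\]
with $A\in\langle P\rangle^+$ and $B\in\langle P\rangle^-$.
\end{lemma}

\subsection{The blow-up theorem}

Let $f\colon X\to Y$ be the blow-up of a smooth connected centre $Z$ of
codimension $c\geq2$ in an $n$-fold. Let $j\colon E\to X$ be the exceptional
divisor and $q\colon E\to Z$ its projection, and put $\cO_E(1)=\cO_X(-E)|_E$. By
\cite{Orl} the functors $f^*$ and $\Psi_i=j_*(q^*(-)\otimes\cO_E(i))$ are fully
faithful, and
\begin{equation}\label{eq:orlov}
\Db(X)=\langle f^*\Db(Y),\cB_0,\dots,\cB_{c-2}\rangle,\qquad
\cB_i=\Psi_i\Db(Z).
\end{equation}

\begin{lemma}\label{lem:mutation}
Let $G$ be a sheaf on $Z$, let $0\leq i\leq c-2$, and put
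$N_i=\LL_{\cB_0}\cdots\LL_{\cB_{i-1}}\Psi_iG$. Then $N_i\in\D^{\leq0}(X)$ and
$f_*N_i\in\D^{\leq0}(Y)$.
\end{lemma}

\begin{proof}
For $N\in\Db(E)$ there is a triangle $N\to j^!j_*N\to N(-1)[-1]$. Let
$\Psi_l^!$ be the right adjoint of $\Psi_l$. For $l<m$ and $M\in\D^{\leq0}(Z)$,
the triangle shows that $\Psi_l^!\Psi_mM$ is an extension of
\[
M\otimes q_*\cO_E(m-l)\quad\text{and}\quad M\otimes q_*\cO_E(m-l-1)[-1].
\]
Since $q_*\cO_E(k)$ is a vector bundle for $k\geq0$, it lies in $\D^{\leq1}(Z)$.

Now $\LL_{\cB_l}N$ is an extension of $N$ and $\Psi_l\Psi_l^!N[1]$. By
descending induction on $l$, the object $N_i$ is an iterated extension of
objects $\Psi_lM_l$ with $0\leq l\leq i$ and $M_l\in\D^{\leq0}(Z)$. Each of
these has both of the required properties.
\end{proof}

\begin{theorem}\label{thm:blowup}
Let $1\leq w\leq n+1$. Suppose that $T\in\Db(Y)$ is a tilting object of width at
most $w$ along $Z$, and that $Z$ has a tilting bundle. Let $H$ be an ample line
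bundle on $Y$. Then for $k\gg0$ there is a tilting object $U$ on $X$ having
$f^*(T\otimes H^{-k})$ as a summand. If $Z$ is a point one can take $k=0$. If
$T$ has width at most $w$ on $Y$, then $U$ has width at most $w$ on $X$.
\end{theorem}

\begin{proof}
Shift $T$ so that it has amplitude in $[0,w]$ along $Z$, and everywhere in the
situation of the last assertion. Let $G$ be a tilting bundle on $Z$, define
$N_i$ as in Lemma~\ref{lem:mutation}, and put $M_i=f_*N_i$.

The complex $M_i$ is supported on $Z$, so
$T^\vee\otimes M_i\otimes\omega_Y\in\D^{\leq0}(Y)$. Replace $T$ by
$T\otimes H^{-k}$ with $k\gg0$. By Serre vanishing we then have
$\Hom^{>0}(T,M_i\otimes\omega_Y)=0$. If $Z$ is a point this holds without
twisting. Serre duality gives
\begin{equation}\label{eq:grade}
\Hom^b(M_i,T)=0\quad\text{for }b<n.
\end{equation}

Put $P=f^*T$ and $S_i=\Psi_iG[-w]$, which is a silting object of $\cB_i$. Let
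$S_i'$ be the left mutation of $S_i$ through all components of \eqref{eq:orlov}
preceding $\cB_i$. It fits in a triangle
\begin{equation}\label{eq:dual}
N_i[-w]\to S_i'\to f^*M_i[1-w],
\end{equation}
so $S_i'\in\D^{\leq w}(X)$ by Lemma~\ref{lem:mutation}. Write $S=\bigoplus S_i$
and $S'=\bigoplus S_i'$.

Apply Lemma~\ref{lem:gluing} to add the components $\cB_0,\dots,\cB_{c-2}$ one
at a time. The result is a silting object
$U=P\oplus V_0\oplus\dots\oplus V_{c-2}$ of $\Db(X)$. Induction on $i$, using
the two triangles of that lemma, shows that
\begin{equation}\label{eq:sandwich}
U\in\langle P\oplus S'\rangle^+\cap\langle P\oplus S\rangle^-.
\end{equation}
To prove that $U$ is tilting it is therefore enough to show that
$\Hom^a(P\oplus S',P\oplus S)=0$ for $a<0$. There are four cases.
\begin{itemize}
\item $\Hom^a(P,P)=0$ because $T$ is tilting.
\item $\Hom^a(P,S)=0$ because $S$ is a sheaf on $E$ placed in degree $w$, and
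$P\in\D^{\leq w}$ near $E$.
\item $\Hom^a(S',S)=0$ because $S'\in\D^{\leq w}(X)$.
\item By \eqref{eq:orlov} we have $\Hom^\bullet(N_i,P)=0$. Hence \eqref{eq:dual}
gives $\Hom^a(S_i',P)=\Hom^{a+w-1}(M_i,T)$. This vanishes by \eqref{eq:grade},
since $a+w-1\leq n-1$.
\end{itemize}

Finally suppose that $T$ has amplitude in $[0,w]$ everywhere. A vector bundle on
a divisor has a locally free resolution of length one, so $S$ has amplitude in
$[w-1,w]$. Thus the fibres of $P\oplus S$ lie in degrees $\geq0$, while those of
$P\oplus S'$ lie in degrees $\leq w$. By \eqref{eq:sandwich} the object $U$ has
amplitude in $[0,w]$.
\end{proof}

\begin{corollary}
If $Y$ has a tilting sheaf, then every iterated blow-up of $Y$ in smooth centres
with tilting bundles has a tilting object.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:blowup} repeatedly with $w=n$.
\end{proof}

\subsection{Sharpness}

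\begin{theorem}\label{thm:necessary}
Let $f\colon X\to Y$ be the blow-up of a point $y$ on an $n$-fold, $n\geq2$, and
let $T$ be a tilting object on $Y$. If $f^*T$ is a summand of a tilting object
on $X$, then $T$ has width at most $n+1$ at $y$.
\end{theorem}

\begin{proof}
Let $P=f^*T$ and let $P\oplus V$ be tilting. By \eqref{eq:orlov} there is a
triangle
\[
S\to V\to B,\qquad
S\in\langle\cB_0,\dots,\cB_{c-2}\rangle,\quad B\in f^*\Db(Y).
\]
The object $S$ generates $\langle\cB_0,\dots,\cB_{c-2}\rangle$, which contains
$\cO_E$. As $f_*\cO_E\neq0$, the complex $M=f_*S$ is nonzero. It is supported at
$y$. With $A=f^*f_*V$ we obtain a triangle
\begin{equation}\label{eq:MAB}
f^*M\to A\to B.
\end{equation}

Both $\Hom^\bullet(P,A)=\Hom^\bullet(P,V)$ and
$\Hom^\bullet(B,P)=\Hom^\bullet(V,P)$ are concentrated in degree $0$. By
\eqref{eq:aisles} we get $A\in\langle P\rangle^+$ and $B\in\langle P\rangle^-$.
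Since $\Hom^{<0}(P,P)=0$, it follows that $\Hom^{<0}(A,P)=0$ and
$\Hom^{<0}(P,B)=0$. Now \eqref{eq:MAB} yields
\[
\Hom^a(T,M)=0\ \text{ for }a<0,\qquad \Hom^b(M,T)=0\ \text{ for }b<-1.
\]
We have $M\otimes\omega_Y\cong M$, so by Serre duality $\Hom^\bullet(T,M)$ is
concentrated in degrees $0,\dots,n+1$.

Let $r\leq s$ be the extreme degrees of the fibre of $T$ at $y$, and let
$u\leq v$ be the extreme degrees of the cohomology sheaves of $M$. Working over
the local ring at $y$, we find
\[
\Hom^{u-s}(T,M)=\Hom(\cH^sT,\cH^uM),\qquad
\Hom^{v-r}(T,M)=\cH^{-r}(T^\vee)\otimes\cH^vM,
\]
where the tensor product is underived. The first group is nonzero because
$\cH^uM$ has finite length, and the second by Nakayama's lemma. Hence
$s-r\leq(v-r)-(u-s)\leq n+1$.
\end{proof}

\begin{example}\label{ex:hirzebruch}
Let $Y$ be the Hirzebruch surface $\mathbb{F}_2$, with $(-2)$-curve $C$ and a
tilting bundle $T_0$. Let $\tau$ be the spherical twist along $\cO_C$
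\cite{ST}, so that $\tau\cO_C=\cO_C[-1]$, and put $T=\tau^kT_0$. Then
$\Hom^a(\cO_C,T)=\Hom^{a-k}(\cO_C,T_0)$ is nonzero for some $a\geq k+1$. So $T$
has a nonzero cohomology sheaf in some degree $\geq k-1$. Let $y$ be a point of
its support. As $T$ agrees with $T_0$ away from $C$, its fibre at $y$ is also
nonzero in degree $0$, by semicontinuity. For $k\geq5$,
Theorem~\ref{thm:necessary} shows that the pullback of $T$ to the blow-up of $y$
is not a summand of any tilting object.
\end{example}

\section{Sequences of flops}\label{sec:flops}

\subsection{Perverse coherent sheaves}

Two K-equivalent smooth projective threefolds are connected by a finite sequence
of flops of relative Picard number one \cite[Theorem~4.6]{Kaw02}. The
intermediate threefolds are projective, and they are smooth by \cite{Kol}. Let
$X\to\bar X\leftarrow X^+$ be one such flop. We use the following results of
Bridgeland \cite{Bri} and Van den Bergh \cite[\S\S3--4]{VdB}, for
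$p\in\{-1,0\}$.

\begin{enumerate}
\item[(P1)] There is a torsion pair $(\cT_p,\cF_p)$ in $\coh X$ such that the
sheaves in $\cF_p$ are supported on the exceptional locus. Its tilt, the
extension closure of $\cF_p[1]$ and $\cT_p$, is the heart $\Per^p(X)$.
\item[(P2)] The objects of $\Per^p(X)$ supported on the exceptional locus form a
Serre subcategory of finite length. Its simple objects are $\cO_C$ and
$\cO_{C_i}(-1)[1]$ for $p=-1$, and $\omega_C[1]$ and $\cO_{C_i}(-1)$ for $p=0$.
Here $C$ runs over the scheme-theoretic exceptional fibres, which have
$\chi(\cO_C)=1$, and $C_i\cong\mathbb{P}^1$ over their reduced components.
\item[(P3)] There is a Fourier--Mukai equivalence
$\Phi_p\colon\Db(X)\to\Db(X^+)$ which is the identity away from the exceptional
loci and takes $\Per^p(X)$ to $\Per^{-1-p}(X^+)$.
\end{enumerate}

So every flop offers two equivalences. We will let a single divisor class choose
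between them along the whole sequence.

\subsection{A heart preserved by flops}

Let $\D_1(X)\subseteq\Db(X)$ and $\coh_1X\subseteq\coh X$ consist of the objects
with support of dimension at most one. For $\beta\in N^1(X)_{\mathbb{R}}$ and
$N\in\D_1(X)$ with one-cycle $[N]$ put
\[
\chi_\beta(N)=\chi(N)+\beta\cdot[N].
\]
For the heart $\cA$ of a bounded t-structure on $\D_1(X)$ define
\begin{align*}
\cT(\cA)&=\{N\in\cA\mid\chi_\beta(Q)>0\text{ for all nonzero quotients $Q$ of $N$}\},\\
\cF(\cA)&=\{N\in\cA\mid\chi_\beta(S)\leq0\text{ for all subobjects $S$ of $N$}\},
\end{align*}
and let $\cQ_\beta(\cA)$ be the extension closure of $\cF(\cA)[1]$ and
$\cT(\cA)$. Looking at images shows that $\Hom(\cT(\cA),\cF(\cA))=0$. Hence
\begin{equation}\label{eq:nonegative}
\Hom^{<0}(\cQ_\beta(\cA),\cQ_\beta(\cA))=0.
\end{equation}

For $\cA=\coh_1X$ the two classes form a torsion pair. This follows from the
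Harder--Narasimhan filtration for the slope $\chi_\beta(N)/(H\cdot[N])$, with
$H$ ample. Thus $\cP_\beta(X)\coloneqq\cQ_\beta(\coh_1X)$ is the heart of a
bounded t-structure on $\D_1(X)$. It contains all skyscraper sheaves, and its
objects have cohomology sheaves only in degrees $-1$ and $0$.

\begin{lemma}\label{lem:heart}
Let $\cA=\Per^p(X)\cap\D_1(X)$. Suppose that $\chi_\beta$ is positive on all
nonzero objects of $\cA$ supported on the exceptional locus. Then
$\cQ_\beta(\cA)=\cP_\beta(X)$.
\end{lemma}

\begin{proof}
The hypothesis and (P2) give $\cF_p[1]\subseteq\cT(\cA)$. In particular
$\chi_\beta$ is negative on nonzero objects of $\cF_p$.

Let $N\in\cT(\coh_1X)$. It has no nonzero quotient in $\cF_p$, so $N\in\cT_p$
and hence $N\in\cA$. If $Q$ is a nonzero quotient of $N$ in $\cA$, then $\cH^0Q$
is a quotient sheaf of $N$ and $\cH^{-1}Q\in\cF_p$. Therefore
$\chi_\beta(Q)>0$, and $N\in\cT(\cA)$.

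Let $N\in\cF(\coh_1X)$, and let $N'\subseteq N$ be its subsheaf with
$N'\in\cT_p$ and $N/N'\in\cF_p$. A subobject $S$ of $N'$ in $\cA$ is a sheaf,
and the kernel of the map of sheaves $S\to N'$ lies in $\cF_p$. The image of
this map is a subsheaf of $N$, so $\chi_\beta(S)\leq0$. Thus $N'\in\cF(\cA)$.
Since $(N/N')[1]\in\cT(\cA)$, we get $N[1]\in\cQ_\beta(\cA)$.

We have shown that $\cP_\beta(X)\subseteq\cQ_\beta(\cA)$. By
\eqref{eq:nonegative}, an object of $\cQ_\beta(\cA)$ has no morphisms of
negative degree to or from the heart $\cP_\beta(X)$. So it belongs to this
heart.
\end{proof}

\begin{lemma}\label{lem:charge}
If $\beta^+$ is the strict transform of $\beta$, then
$\chi_{\beta^+}(\Phi_pN)=\chi_\beta(N)$ for all $N\in\D_1(X)$.
\end{lemma}

\begin{proof}
For any object $F$, Riemann--Roch gives
$\chi(F,N)=\rk(F)\chi(N)-c_1(F)\cdot[N]$. Let $D$ be a divisor and
$F=\cO_X(-D)$. By (P3) the object $\Phi_pF$ has rank one and first Chern class
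$-D^+$. As $\Phi_p$ preserves the Euler form, the claim holds for $\beta=D$.
Both sides are affine functions of $\beta$, so it holds in general.
\end{proof}

\begin{proposition}\label{prop:flops}
Let $X$ and $X'$ be K-equivalent threefolds. There is a Fourier--Mukai
equivalence $\Phi\colon\Db(X)\to\Db(X')$ such that, for every closed point
$x\in X$, the complex $\Phi\cO_x$ has cohomology only in degrees $-1$ and $0$.
\end{proposition}

\begin{proof}
Choose a sequence of flops of relative Picard number one from $X$ to $X'$.
Strict transform identifies the spaces $N^1_{\mathbb{R}}$ of all its members.
Choose $\beta$ of nonzero degree on each of the finitely many flopping rays. At
each flop take $p=-1$ if this degree is negative, and $p=0$ if it is positive.

Consider the simple objects in (P2). Those supported on a single $C_i$ and
listed second have $\chi=0$, and they have $\chi_\beta>0$ by the choice of $p$.
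The others have $\chi=1$. After multiplying $\beta$ by a small positive number,
$\chi_\beta$ is positive on all of them, at every flop.

Hence Lemma~\ref{lem:heart} applies to the source of each flop. By (P3) and
Lemma~\ref{lem:charge} it also applies to the target, with perversity $-1-p$.
The category $\cQ_\beta(\cA)$ depends only on the heart $\cA$ and the function
$\chi_\beta$, and $\Phi_p$ matches these data on the two sides. So $\Phi_p$
takes $\cP_\beta$ to $\cP_{\beta^+}$. The composition $\Phi$ of these
equivalences takes $\cO_x\in\cP_\beta(X)$ into $\cP_{\beta'}(X')$, where
$\beta'$ is the strict transform of $\beta$.
\end{proof}

\subsection{Tilting objects on threefolds}

\begin{corollary}\label{cor:width}
Let $X$ and $X'$ be K-equivalent threefolds. If $X'$ has a tilting object of
width at most $w$, then $X$ has a tilting object of width at most $w+1$.
\end{corollary}

\begin{proof}
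Let $T'$ be a tilting object with amplitude in $[0,w]$, let $H$ be ample on
$X'$, and let $\Phi$ be as in Proposition~\ref{prop:flops}. The object
$T=\Phi^{-1}(T'\otimes H^{-k})$ is tilting, and
\[
\Hom^a(T,\cO_x)=\mathrm{H}^a(X',T'^\vee\otimes\Phi\cO_x\otimes H^k).
\]
The cohomology sheaves of $T'^\vee\otimes\Phi\cO_x$ lie in degrees
$-w-1,\dots,0$.

These complexes are the derived restrictions of one complex on $X\times X'$.
Stratify $X$ so that the cohomology sheaves of its derived restriction over each
stratum are flat over that stratum. Relative Serre vanishing then gives a single
$k$ such that, for all $x$, the cohomology sheaves of
$T'^\vee\otimes\Phi\cO_x\otimes H^k$ have no higher cohomology. For this $k$ we
have $\Hom^a(T,\cO_x)=0$ unless $-w-1\leq a\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-threefolds}]
We show by induction that $X_i$ has a tilting object of width at most $i$, for
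$0\leq i\leq4$. For $i=0$ this is the hypothesis. If it holds for $i-1$, then
$Y_i$ has a tilting object of width at most $i$ by Corollary~\ref{cor:width}.
Points and smooth rational curves have tilting bundles, and $i\leq4=n+1$. So
Theorem~\ref{thm:blowup} applies to each blow-up in $X_i\to Y_i$ and preserves
the bound. A last application of Corollary~\ref{cor:width} gives a tilting
object on $X$.
\end{proof}

\begin{example}
Let $X_0$ be the blow-up of $\mathbb{P}^3$ in $r$ general points, which has a
tilting bundle by \cite[Theorem~1.1]{Bak}. The strict transforms of the lines
through two of the points can be flopped, and further flops then become
available. Let $Y_1$ be any smooth projective model reached in this way. Every
iterated blow-up of $Y_1$ in points and smooth rational curves has a tilting
object of width at most one. The centres may meet the flopped curves, so that the
blow-ups need not commute with the flops.
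\end{example}

\section{Further remarks}\label{section-remarks}\label{sec:remarks}

The two halves of the argument differ in how they treat the width. Blow-ups
preserve it but require it to be at most $n+1$, whereas flops require nothing
but may raise it. Theorem~\ref{thm:necessary} shows that the requirement cannot
be relaxed as long as the pullback is kept as a summand.

To allow arbitrarily many alternations one would like to use the same class
$\beta$ before and after a blow-down. The difficulty is that pushforward along
the contraction of a divisor onto a curve does not preserve the hearts
$\cP_\beta$. Indeed, a stable sheaf on a multisection can have an unstable
direct image. This leaves the following problem.

\begin{question}
Suppose that a smooth projective $n$-fold has a tilting object. Does it have one
of width at most $n+1$?
\end{question}

By Theorem~\ref{thm:blowup}, a positive answer would settle Novakovi\'c's
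question for all centres with a tilting bundle. It would also remove the bound
on the number of alternations in Theorem~\ref{thm:intro-threefolds}.

\appendix
\section{A proof of Lemma~\ref{lem:gluing}}

Let $N\to S\to\LL_\cA S$ be the mutation triangle, so that $N\in\cA$. Choose a
triangle \eqref{eq:weight} for $N$, and let $V$ be the cone of the composition
$B[-1]\to N\to S$. This gives the triangle $S\to V\to B$, and the octahedral
axiom gives $A\to V\to\LL_\cA S$. The first triangle shows that $P\oplus V$
generates $\langle\cA,\cB\rangle$.

Since $\Hom^\bullet(S,P)=0$ and $\Hom^\bullet(P,\LL_\cA S)=0$, we have
\[
\Hom^{>0}(V,P)=\Hom^{>0}(B,P)=0,\qquad
\Hom^{>0}(P,V)=\Hom^{>0}(P,A)=0.
\]
The first of these implies $\Hom^{>0}(V,A)=0$, because $A\in\langle P\rangle^+$.
Furthermore $\Hom^\bullet(B,\LL_\cA S)=0$ and $\Hom^\bullet(S,N)=0$, so
\[
\Hom^{>0}(V,\LL_\cA S)=\Hom^{>0}(S,\LL_\cA S)=\Hom^{>0}(S,S)=0.
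\]
The second triangle now gives $\Hom^{>0}(V,V)=0$. Hence $P\oplus V$ is
silting.\qed

\end{document}
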